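\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp rotation bounds for integrable distortion]{Sharp rotation bounds for mappings with arbitrary integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mappings of finite distortion, rotation, exponentially integrable distortion, rearrangements, holomorphic motions}

\begin{abstract}
We prove that the joint rotation and compression of the derivative of a planar homeomorphism is bounded, to leading order, by that of the radial spirals whose distortion has the same distribution. The distortion is only assumed to be integrable. For mappings with $p$-exponentially integrable distortion it follows that $\exp\sqrt{\log^+|f_z^t|}$ is locally integrable for all complex $t$ inside the parabola $|t|-\Re t=8p$, and that this fails outside it. We also obtain the sharp leading constant in the $L^q$ inequality between rotation and distortion.
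\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\C$ be $K$-quasiconformal. The derivative $f_z$ has a natural logarithm, whose imaginary part records the total winding of $f(z+h)-f(z)$ as $h\to0$. Astala, Iwaniec, Prause and Saksman \cite{AIPS} proved that
\begin{equation}\label{ellipse}
|f_z^t|\in L^1_{\loc}\qquad\text{whenever}\qquad |t|+|t-2|<2\,\frac{K+1}{K-1},
\end{equation}
and that this ellipse of complex exponents is optimal. Real exponents give Astala's theorem \cite{A}, and imaginary exponents give the sharp exponential integrability of the rotation $\arg f_z$.

When the distortion $K_f$ is unbounded the ellipse collapses to a segment. For mappings with $p$-exponentially integrable distortion, $e^{pK_f}\in L^1_{\loc}$, the optimal exponent for expansion was found in \cite{AGRS}. Compression, that is, the decay of the Jacobian, was estimated without sharp constants in \cite{HKZ} and \cite{KO}. The study of rotation in this class was begun by Hitruhin \cite{H1}. He showed that the winding around a point down to the scale $r$ is at most $\frac cp\log^2\frac1r$, and gave examples with $\frac{1-\epsilon}{2p}$ in place of $\frac cp$. Later work \cite{H2,H3,H4} treats $L^q$ distortion and the dimension of the set of rapidly winding points. These results rest on the modulus of path families and concern the winding down to a prescribed scale. To our knowledge no counterpart of \eqref{ellipse} has been known in any of these classes.

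We give such a counterpart for all classes at once. Let $\lambda_1\geq\lambda_2$ be the singular values of $Df$, and combine compression and rotation into
\[
\ell_f=\log\frac1{\lambda_2}+i\,|\arg f_z| .
\]
Put $\kappa=(K_f-1)/2$, and let $\kappa^*$ be the decreasing rearrangement on $(0,\pi)$ of its restriction to the unit disc $\D$. For $0<s\leq\pi$ define
\begin{equation}\label{defM}
V(s)=\int_s^\pi\kappa^*(r)\frac{dr}{r},\qquad M(s)=\frac1s\int_0^sV(r)\,dr,\qquad A(s)=1+\log\frac\pi s .
\end{equation}
A quasiconformal mapping is called principal if it is conformal outside $\overline\D$ and $f(z)=z+O(1/z)$ at infinity.

\begin{theorem}\label{main}
Let $f:\C\to\C$ be a homeomorphism of finite distortion with $K_f\in L^1_{\loc}(\C)$, and fix a branch of the argument. Then $\ell_f$ is locally integrable, and every set $E\subset B(0,\frac12)$ of measure $s>0$ satisfies
\begin{equation}\label{disc}
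\left|\frac1s\int_E\ell_f-\frac{M(s)}2\right|\leq\frac{M(s)}2+c\sqrt{A(s)M(s)}+c_f
\end{equation}
and
\begin{equation}\label{real}
\frac1s\int_E\Re\ell_f\leq M(s)+\frac32A(s)+c_f .
\end{equation}
Here $c$ is an absolute constant and $c_f$ does not depend on $E$. If $f$ is a principal quasiconformal mapping, with the principal branch of the argument, then both estimates hold for all $E\subset\D$ with $c_f=0$.
\end{theorem}

If $K_f$ is unbounded in $\D$, then $A(s)=o(M(s))$ as $s\to0$. Thus \eqref{disc} places the mean of $\ell_f$, up to an error of lower order, in the disc with diameter $[0,M(s)]$.

This is optimal for every distribution of the distortion. Given a nonincreasing integrable function $\kappa^*\geq0$ and an angle $|\theta|<\pi$, put $K(r)=1+2\kappa^*(\pi r^2)$ and
\begin{equation}\label{spiral}
\tau=\frac{K+K^{-1}}2+\frac{K-K^{-1}}2\,e^{i\theta},\qquad
f_\theta(z)=z\exp\left(-\int_{|z|}^1(\tau(r)-1)\frac{dr}r\right)
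\end{equation}
for $z\in\D$, and let $f_\theta$ be the identity outside $\D$. We will show that the distortion of $f_\theta$ in $\D$ is $K(|z|)$, and that for $0\leq\theta<\pi$ the disc $E$ of area $s$ centered at the origin satisfies
\begin{equation}\label{attained}
\left|\frac1s\int_E\ell_{f_\theta}-\frac{1+e^{i\theta}}2M(s)\right|\leq c\sqrt{A(s)M(s)} .
\end{equation}
Since $\Im\ell_f\geq0$, these spirals trace out the whole relevant half of the boundary circle.

For exponentially integrable distortion the ellipse \eqref{ellipse} is replaced by a parabola.

\begin{theorem}\label{david}
Let $p>0$ and let $f:\C\to\C$ be a homeomorphism of finite distortion with $e^{pK_f}\in L^1_{\loc}(\C)$. Then
\begin{equation}\label{parabola}
\exp\sqrt{\log^+|f_z^t|}\in L^1_{\loc}(\C)\qquad\text{whenever}\qquad |t|-\Re t<8p .
\end{equation}
If $|t|-\Re t>8p$, this fails for some such $f$. In particular $\exp\sqrt{b\,|\arg f_z|}$ is locally integrable for $0<b<8p$, and in general not for $b>8p$. For the Jacobian also the borderline case holds:
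\begin{equation}\label{jac}
\exp\sqrt{2p\log^+(1/J_f)}\in L^1_{\loc}(\C),
\end{equation}
and $2p$ cannot be replaced by a larger number.
\end{theorem}

Theorem \ref{main} likewise bounds the rotation in any rearrangement invariant norm. We state the result for $L^q$.

\begin{cor}\label{Lq}
For every principal quasiconformal mapping and every $1\leq q<\infty$,
\[
\|\arg f_z\|_{L^q(\D)}\leq\frac q4\,\|K_f-1\|_{L^q(\D)}+cq\,\|K_f-1\|_{L^q(\D)}^{1/2}
\]
with an absolute constant $c$. The coefficient $q/4$ cannot be decreased, whatever the constant in front of the second term. Moreover, for homeomorphisms of finite distortion, $K_f\in L^q_{\loc}$ implies $\arg f_z\in L^q_{\loc}$.
\end{cor}

The proof has two parts. Compression is estimated with an integral inequality that goes back to a question of \v Sver\'ak \cite{S}, see \cite{BM}. It belongs to the circle of results around Iwaniec's conjecture on the Beurling transform, recently settled in \cite{AAB}. We include a proof in Lemma \ref{sverak}, but claim no novelty for this inequality or for the method of its proof. An inequality for $Df$ cannot by itself distinguish $\arg f_z$ from $\arg f_z+2\pi$, and the main point of the paper is the passage to rotation.

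For this we use holomorphic deformation and the Schwarz lemma, as in \cite{A,EH}, with a deformation of the type introduced in \cite{AIPS0,AIPS}. In those papers the deformation is parametrized by a disc centered at the identity mapping, and this is what forces a bound on $K_f$. We use a half-plane that has the identity on its boundary, and the compression estimate supplies the missing information near that boundary point.

Some error term is needed in \eqref{disc}, as \eqref{spiral} with constant $K$ shows. We do not know whether $\sqrt{AM}$ can be replaced by $A$. Nor do we know whether \eqref{parabola} holds on the parabola itself, except at the vertex $t=-4p$, where it does.

\section{Definitions and prerequisites}

A sense-preserving homeomorphism $f\in W^{1,1}_{\loc}(\C)$ has finite distortion if $|Df|^2\leq K_fJ_f$ almost everywhere, for a function $K_f\geq1$ that is finite almost everywhere. We take $K_f$ to be the smallest such function. A point is called regular if $f$ is differentiable there and $J_f>0$. At regular points, with $\mu=f_{\bar z}/f_z$,
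\begin{equation}\label{basic}
K_f=\frac{\lambda_1}{\lambda_2}=1+2\kappa,\qquad \kappa=\frac{|\mu|}{1-|\mu|},\qquad \lambda_2=\frac{|f_z|}{1+\kappa}.
\end{equation}
The letter $c$ denotes absolute constants, and $c_f$ denotes constants that may depend on the mapping and on fixed parameters. Their values may change from line to line.

We use the following known results.
\begin{itemize}
\item[(a)] If $K_f\in L^1_{\loc}$, then $g=f^{-1}$ belongs to $W^{1,2}_{\loc}$ and has finite distortion \cite{HK}. Such a homeomorphism $g$ is differentiable almost everywhere and satisfies the area formula \cite[Chapter 3]{AIM}. Hence almost every point of $\C$ is the image of a regular point of $g$.
\item[(b)] Every sense-preserving homeomorphism $g\in W^{1,2}_{\loc}$ of $\C$ is the limit, locally uniformly and in $W^{1,2}_{\loc}$, of smooth diffeomorphisms of $\C$ \cite{IKO}.
\item[(c)] Every $\mu$ that vanishes outside $\D$ and has $\|\mu\|_\infty<1$ is the coefficient of a unique principal mapping $f$, and $|f(\D)|\leq\pi$. If $\mu_j\to\mu$ almost everywhere and $\sup_j\|\mu_j\|_\infty<1$, the principal mappings converge uniformly and in $W^{1,2}_{\loc}$. If $\mu$ is Lipschitz, then $f$ is a $C^1$ diffeomorphism. If $\mu$ also depends holomorphically on a parameter, with locally bounded Lipschitz norms, then $f_z$ is jointly continuous and is holomorphic in the parameter. See \cite[Chapters 2, 5 and 15]{AIM}.
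\end{itemize}

We define the argument as in \cite{AIPS}. For a sense-preserving homeomorphism of $\C$ the difference quotient has a continuous logarithm
\[
Q_f(w,z)=\log\frac{f(w)-f(z)}{w-z},\qquad w\neq z,
\]
which is unique up to a multiple of $2\pi i$. A branch is a choice of $Q_f$. The principal branch of a principal mapping is the one with $Q_f(w,z)\to0$ as $w\to\infty$. At a regular point we set
\begin{equation}\label{deflog}
\log f_z(z)=\lim_{h\to0}\Big(Q_f(z+h,z)-\Log\big(1+\mu(z)\bar h/h\big)\Big),
\end{equation}
where $\Log$ is the principal logarithm. The limit exists because the exponential of this expression tends to $f_z(z)\neq0$. Then $\arg f_z=\Im\log f_z$ and $f_z^t=\exp(t\log f_z)$.

The function $\log f_z$ is continuous wherever $f$ is a local $C^1$ diffeomorphism. For $g=f^{-1}$ we use the branch $Q_g(f(w),f(z))=-Q_f(w,z)$. The last term of \eqref{deflog} has imaginary part in $(-\frac\pi2,\frac\pi2)$, so at the regular points of $g$
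\begin{equation}\label{inverse}
\ell_f\circ g=\log|Dg|+i\,|\arg g_z| .
\end{equation}

The first lemma says that no winding is lost in a strong limit.

\begin{lemma}\label{winding}
Let $g_j$ be sense-preserving $C^1$ diffeomorphisms of $\C$ that converge to a homeomorphism $g$ locally uniformly and in $W^{1,1}_{\loc}$, and suppose that $Q_{g_j}(1,0)\to Q_g(1,0)$. Then, along a subsequence, $\log(g_j)_z\to\log g_z$ at almost every regular point of $g$.
\end{lemma}

\begin{proof}
By continuity $Q_{g_j}\to Q_g$ off the diagonal. Put
\[
T_j(z)=\sup_{0<h\leq1}\frac1h\int_0^h|\partial_x(g_j-g)(z+u)|\,du .
\]
The weak type inequality for the maximal function on horizontal lines shows that $T_j\to0$ locally in measure. Pass to a subsequence along which $T_j\to0$ and $Dg_j\to Dg$ almost everywhere.

At a regular point, $|g(z+h)-g(z)|/h$ is bounded away from zero for $0<h\leq1$. So at almost every such point
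\[
\frac{g_j(z+h)-g_j(z)}{g(z+h)-g(z)}\to1\qquad\text{uniformly for }0<h\leq1 .
\]
For large $j$ the difference $Q_{g_j}(z+h,z)-Q_g(z+h,z)$ is the principal logarithm of this ratio at $h=1$, and hence for all $0<h\leq1$. Let $h\to0$ and use \eqref{deflog}.
\end{proof}

Next is the inequality mentioned in the introduction.

\begin{lemma}\label{sverak}
Let $h:\C\to\C$ be of class $C^1$, holomorphic near infinity, with $h(z)=z+O(1/z)$. Then for every $\sigma>1$
\[
\int_{\{|Dh|>\sigma\}}\Big((|h_z|-\sigma)^2-|h_{\bar z}|^2\Big)\leq0 .
\]
\end{lemma}

\begin{proof}
Cutting off $h-z$ far from the origin does not change the integral. We may therefore regard $h-z$ as a function on a large torus, on which $h_z$ has mean $1$. Write $\langle a,b\rangle=\Re(a\bar b)$, and minimize
\[
\int\tfrac12|\nabla u|^2+\sigma|u|-\langle h_z,u\rangle
\]
over complex valued $u\in W^{1,2}$ on the torus. The functional is convex, and it is coercive since $\sigma>1$. A minimizer satisfies
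\[
h_z+\Delta u=\sigma\nu,\qquad|\nu|\leq1,\qquad\nu=u/|u|\ \text{ on }N=\{u\neq0\}.
\]
Thus $u\in W^{2,2}$, and $D^2u=0$ almost everywhere outside $N$. In particular $|h_z|\leq\sigma$ there.

Test the equation with $u/\sqrt{|u|^2+\epsilon^2}$, which is the gradient of a convex function evaluated at $u$. Letting $\epsilon\to0$ gives $\int_N\langle\Delta u,\nu\rangle\leq0$, and hence
\[
\int_N|h_z|\geq\sigma|N| .
\]
The mapping $\tilde h=h+4u_{\bar z}$ has $\tilde h_z=\sigma\nu$. Since $\int J_{\tilde h}=\int J_h$ over the torus and $D\tilde h=Dh$ outside $N$, we also have
\[
\int_NJ_h=\int_NJ_{\tilde h}\leq\sigma^2|N| .
\]

Let $I=(|h_z|-\sigma)^2-|h_{\bar z}|^2=J_h-2\sigma|h_z|+\sigma^2$. The last two estimates give $\int_NI\leq0$. Where $|Dh|\leq\sigma$ we have $I\geq0$. Where $|h_z|\leq\sigma<|Dh|$ we have $I\leq0$. Therefore $\int_{\{|Dh|>\sigma\}}I\leq\int_NI\leq0$.
\end{proof}

Finally we need some facts on rearrangements, see \cite{BS}. For $v\geq0$ on $\D$ let $v^{**}(s)=\frac1s\int_0^sv^*$, the largest mean of $v$ over a set of measure $s$. Then $-s\,\frac{d}{ds}v^{**}=v^{**}-v^*$. Let $\rho_s$ be the sum of the unit mass at $\pi$ and the measure $dr/r$ on $(s,\pi)$. Fubini's theorem gives
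\begin{equation}\label{rho}
\int d\rho_s=A(s),\qquad M(s)=\int\kappa^{**}\,d\rho_s=\int_0^\pi\frac{\kappa^*(r)}{\max(r,s)}\,dr\geq\kappa^{**}(s).
\end{equation}

Suppose that $v$ is integrable and that
\begin{equation}\label{osc}
\int_\D(v-t)_+\leq rH(r)\qquad\text{whenever }t\geq0\text{ and }|\{v>t\}|\leq r\leq\pi .
\end{equation}
The choice $t=v^*(r)$ gives $v^{**}-v^*\leq H$, an oscillation bound of the kind studied in \cite{BDS}. The choice $t=0$, $r=\pi$ gives $v^{**}(\pi)\leq H(\pi)$. By integration,
\begin{equation}\label{osc2}
v^{**}(s)\leq\int H\,d\rho_s .
\end{equation}

\section{Proofs}

We first prove Theorem \ref{main} in the following form. Since the constants are absolute, the general case will follow by approximation.

\begin{theorem}\label{smooth}
Let $f$ be a principal mapping whose coefficient $\mu$ is Lipschitz and has compact support in $\D$. Then \eqref{disc} and \eqref{real} hold with $c_f=0$ for every $E\subset\D$ of measure $s>0$.
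\end{theorem}

From now on we write $M=M(s)$ and $A=A(s)$. We begin with the estimates that do not involve rotation.

\begin{lemma}\label{stretch}
Under the assumptions of Theorem \ref{smooth},
\[
\frac1s\int_E\log^+\frac1{\lambda_2}\leq M+\frac32\min\big(A,\sqrt{AM}\big),\qquad
\frac1s\int_E\log^+\lambda_1\leq3\sqrt{AM}.
\]
\end{lemma}

\begin{proof}
For a sense-preserving diffeomorphism, the integrand of Lemma \ref{sverak} is the product of the two singular values after $\sigma$ has been subtracted from each. It is nonnegative where the mapping is conformal. We may thus discard the exterior of $\D$ when the lemma is applied to $f$, and the exterior of $f(\D)$ when it is applied to $f^{-1}$. All sets below are subsets of $\D$. We take $\sigma=e^t$ with $t>0$, and the case $t=0$ of the resulting estimates follows by a limit.

Let $m=\log(1/\lambda_2)$ and $a=e^{t-m}$. Apply Lemma \ref{sverak} to $f^{-1}$ and change variables. This gives $\int_{\{m>t\}}(1-a)(1-K_fa)\leq0$, that is,
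\begin{equation}\label{level}
\int_{\{m>t\}}(1-a)^2\leq2\int_{\{m>t\}}\kappa\,a(1-a)\leq\frac12\int_{\{m>t\}}\kappa .
\end{equation}
Integrate the first inequality over all levels larger than $t$. For $y>0$ we have
\[
\int_0^y(1-e^{-u})^2du\geq y-\frac32(1-e^{-y}),\qquad 2\int_0^ye^{-u}(1-e^{-u})\,du\leq1,
\]
and so
\[
\int_\D(m-t)_+\leq\int_{\{m>t\}}\kappa+\frac32\int_{\{m>t\}}(1-a).
\]
Suppose that $|\{m>t\}|\leq r$. The last integral is at most $r$. By \eqref{level} and the Cauchy--Schwarz inequality it is also at most $r\sqrt{\kappa^{**}(r)}$. Hence $m_+$ satisfies \eqref{osc} with $H=\kappa^{**}+\frac32\min(1,\sqrt{\kappa^{**}})$. By \eqref{rho} we have $\int\sqrt{\kappa^{**}}\,d\rho_s\leq\sqrt{AM}$, and the first claim follows from \eqref{osc2}.

Now let $n=\log\lambda_1$ and $y=\log\lambda_2-t$, and suppose that $|\{n>t\}|\leq r$. Lemma \ref{sverak} applied to $f$ gives
\[
\int_{\{n>t\}}(K_fe^y-1)(e^y-1)\leq0 .
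\]
The integrand is at least $y^2$ where $y\geq0$, and at least $-2\kappa$ where $y<0$. Therefore $\int y_+^2\leq2r\kappa^{**}(r)$. Also $n-t=y+\log K_f\leq y_++\sqrt{2\kappa}$. By the Cauchy--Schwarz inequality $n_+$ satisfies \eqref{osc} with $H=3\sqrt{\kappa^{**}}$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Estimate \eqref{real} is contained in Lemma \ref{stretch}. To prove \eqref{disc}, let $f^\omega$ be the principal mapping with coefficient
\[
\mu_\omega=\frac{\omega\mu}{1-|\mu|+\omega|\mu|},\qquad|\mu_\omega|=\frac{|\omega|\kappa}{|1+\omega\kappa|}.
\]
Since $\kappa$ is bounded, this is defined in a neighborhood of the half-plane $\Re\omega\geq0$. The size of the neighborhood will play no role. We have $f^0(z)=z$ and $f^1=f$. Put
\[
\Lambda_\omega=\frac{f^\omega_z}{1+\omega\kappa},\qquad L_\omega=\Log(1+\omega\kappa)-\log f^\omega_z .
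\]
By (c), $L_\omega$ is jointly continuous and is holomorphic in $\omega$. Moreover $L_0=0$, and $L_1=\log(1/\lambda_2)-i\arg f_z$ by \eqref{basic}. For $\Re\omega\geq0$ we have
\[
J_{f^\omega}=|\Lambda_\omega|^2(1+2\kappa\Re\omega),\qquad\lambda_2(f^\omega)=|\Lambda_\omega|\big(|1+\omega\kappa|-|\omega|\kappa\big).
\]
Consequently
\begin{equation}\label{between}
\lambda_2(f^\omega)\leq|\Lambda_\omega|\leq\sqrt{J_{f^\omega}}\leq\lambda_1(f^\omega).
\end{equation}
The distortion $1+2\kappa_\omega$ of $f^\omega$ is given by
\[
\kappa_\omega=\frac{|\omega|\kappa\,\big(|1+\omega\kappa|+|\omega|\kappa\big)}{1+2\kappa\Re\omega}.
\]
Thus $\kappa_\omega=\omega\kappa$ for $\omega>0$, and $\kappa_\omega\leq2|\omega|\kappa$ in the sector $|\arg\omega|\leq\pi/3$.

Let $E_+$ be the part of $E$ where $\Im L_1\geq0$, and let $E_-=E\setminus E_+$. The function
\[
\phi(\omega)=\frac1s\int_{E_+}L_\omega+\frac1s\int_{E_-}\overline{L_{\bar\omega}}
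\]
is holomorphic, with $\phi(0)=0$ and $\phi(1)=\frac1s\int_E\ell_f$. We make three estimates for it.

First, \eqref{between} and the area bound in (c) give
\[
\int_{E_+}|\Lambda_\omega|^2+\int_{E_-}|\Lambda_{\bar\omega}|^2\leq2\pi .
\]
Jensen's inequality then yields $\Re\phi\geq-\frac12\log(2\pi/s)>-A/2$. Hence
\[
\psi=\phi+A/2
\]
maps the right half-plane into itself.

Second, for real $x>0$ we apply Lemma \ref{stretch} to $f^x$. By \eqref{between},
\begin{equation}\label{axis}
\Re\psi(x)\leq xM+2A .
\end{equation}

Third, let $|\arg\omega|\leq\pi/3$. By \eqref{between} we have $|\Re L_\omega|\leq\log^+\frac1{\lambda_2(f^\omega)}+\log^+\lambda_1(f^\omega)$. So Lemma \ref{stretch}, applied to $f^\omega$ and $f^{\bar\omega}$, gives
\[
|\Re\phi(\omega)|\leq c\big(|\omega|M+\sqrt{|\omega|AM}\big).
\]
The gradient estimate for harmonic functions in the disc $B(x,x/2)$ now shows that $|\phi'(x)|\leq c(M+\sqrt{AM/x})$. Integrating from $0$, we obtain
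\begin{equation}\label{crude}
|\phi(x)|\leq c\big(xM+\sqrt{xAM}\big),\qquad x>0 .
\end{equation}

If $M\leq A$, then \eqref{crude} gives $|\phi(1)|\leq c\sqrt{AM}$, and \eqref{disc} follows. Suppose that $M>A$, and choose
\[
x=\sqrt{A/M}<1 .
\]
Then \eqref{crude} and \eqref{axis} become
\begin{equation}\label{anchor}
|\Im\psi(x)|\leq c\sqrt{AM},\qquad\frac{\Re\psi(x)}x\leq M+2\sqrt{AM}.
\end{equation}
The function $(\psi-i\Im\psi(x))/\Re\psi(x)$ maps the right half-plane into itself and takes $x$ to $1$. By the Schwarz--Pick lemma its value at $1$ lies in the closed hyperbolic disc centered at $1$ that has $x$ on its boundary. This is the Euclidean disc with diameter $[x,1/x]$. It follows that $\psi(1)-i\Im\psi(x)$ lies in the disc with diameter $[0,M+2\sqrt{AM}]$.

By \eqref{anchor}, and because $A\leq\sqrt{AM}$, the point $\phi(1)=\psi(1)-A/2$ is therefore within distance $c\sqrt{AM}$ of the disc with diameter $[0,M]$. This is \eqref{disc}.
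\end{proof}

Since $\Im\ell_f\geq0$, Theorem \ref{smooth} and Lemma \ref{stretch} also give the rough bound
\begin{equation}\label{abs}
\int_E|\ell_f|\leq c\,s\big(M(s)+A(s)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $f$ be a principal quasiconformal mapping. Approximate its coefficient almost everywhere by smooth coefficients with compact support in $\D$ and no larger supremum norm, and let $f_j$ be their principal mappings. By (c) and Lemma \ref{winding}, a subsequence of $\ell_{f_j}$ converges to $\ell_f$ almost everywhere. By \eqref{abs} it is uniformly integrable on $\D$, so it converges in $L^1(\D)$. The quantities $M$ converge as well. Hence \eqref{disc}, \eqref{real} and \eqref{abs} hold for $f$, with $c_f=0$.

Now assume only that $K_f\in L^1_{\loc}$. Let $B=B(0,\frac12)$ and $g=f^{-1}$. Take diffeomorphisms $g_j\to g$ as in (b), with converging branches, and put $f_j=g_j^{-1}$. Then $f_j\to f$ locally uniformly. Denote by $\kappa_j$ and $M_j$ the quantities belonging to $f_j$.

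We first check the distortion. For $a\geq0$ we have
\[
\int_\D(\kappa_j-a)_+=\int_{f_j(\D)}\Big(\tfrac12|Dg_j|^2-(a+\tfrac12)J_{g_j}\Big)_+\longrightarrow\int_\D(\kappa-a)_+ .
\]
Here we used that $Dg=0$ almost everywhere on $\{J_g=0\}$, and in particular on $f(\partial\D)$. Since $r\kappa^{**}(r)=\inf_{a\geq0}\big(ar+\int_\D(\kappa-a)_+\big)$, it follows that $\limsup_j\kappa_j^{**}\leq\kappa^{**}$, and that $\kappa_j^{**}(r)\leq c_f/r$. Thus \eqref{rho} gives
\begin{equation}\label{limsup}
\limsup_jM_j(s_j)\leq M(s)\qquad\text{if }s_j\to s>0 .
\end{equation}

By Lemma \ref{winding} and \eqref{inverse} we may assume that $\ell_{f_j}\circ g_j\to\ell_f\circ g$ at almost every regular point of $g$. Call a compact set $G\subset f(B)$ of positive measure good if it consists of regular points of $g$, and this convergence is uniform on $G$ with a bounded limit. For a good set, $J_{g_j}\to J_g$ in $L^1(G)$ implies
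\begin{equation}\label{good}
|g_j(G)|\to|g(G)|>0,\qquad\int_{g_j(G)}\ell_{f_j}\to\int_{g(G)}\ell_f ,
\end{equation}
and the same holds for the integrals of the absolute values. Also $g_j(G)\subset B$ for large $j$. By (a) and Egorov's theorem, every subset of $B$ of positive measure is, up to a null set, an increasing union of images of good sets.

Let $F_j$ be the principal mapping whose coefficient agrees with that of $f_j$ in $\D$. Then $f_j=h_j\circ F_j$ in $\D$, where $h_j$ is conformal in $F_j(\D)$. The function $H_j=\log(f_j)_z-\log(F_j)_z$ is a continuous branch of $\log h_j'\circ F_j$, and
\[
|\ell_{f_j}-\ell_{F_j}|\leq|H_j|\leq|\ell_{f_j}|+|\ell_{F_j}| .
\]
By Koebe's distortion theorem, the oscillation of $H_j$ on $B$ is at most a constant times the hyperbolic diameter of $F_j(B)$ in $F_j(\D)$. This equals the hyperbolic diameter of $f_j(B)$ in $f_j(\D)$, which stays bounded because $f_j\to f$.

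Fix one good set $G_0$. The mean of $|\ell_{f_j}|$ over $g_j(G_0)$ stays bounded by \eqref{good}. The mean of $|\ell_{F_j}|$ stays bounded by \eqref{abs} and \eqref{limsup}. So $|H_j|\leq c_f$ at some point of $B$, and therefore
\[
|\ell_{f_j}-\ell_{F_j}|\leq c_f\qquad\text{in }B\text{ for all large }j .
\]

Now apply the principal case to $F_j$ and the set $g_j(G)$, where $G$ is any good set. The conditions \eqref{disc} and \eqref{real} become weaker when $M$ increases. So \eqref{limsup} and \eqref{good} yield both of them for $f$ and $E=g(G)$. In the same way \eqref{abs} yields $\int_{g(G)}|\ell_f|\leq c_f$, since $sM(s)\leq\int_\D\kappa$. Hence $\ell_f\in L^1(B)$, and exhaustion gives the two estimates for every $E\subset B$. Local integrability follows by translation.
\end{proof}

We turn to the spirals \eqref{spiral}. The number $\tau$ lies on the circle $|\frac{\tau-1}{\tau+1}|=\frac{K-1}{K+1}$, and $|\tau|\leq K\leq\frac{2}{1+\cos\theta}\Re\tau$. Thus $|f_\theta|$ increases strictly from $0$ along each radius, and $|Df_\theta|$ is bounded by a constant times its radial derivative. So $f_\theta$ is a homeomorphism in $W^{1,1}_{\loc}$. In $\D$ we have
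\[
(f_\theta)_z=\frac{f_\theta}{z}\,\frac{\tau+1}2,\qquad(f_\theta)_{\bar z}=\frac{f_\theta}{\bar z}\,\frac{\tau-1}2,
\]
and hence the distortion is $K(|z|)$.

When $|w|=|z|$, the difference quotient of $f_\theta$ equals $f_\theta(z)/z$. This identifies the branch, and we get
\begin{equation}\label{logspiral}
\log(f_\theta)_z=-\int_{|z|}^1(\tau-1)\frac{dr}r+\Log\frac{1+\tau}2 .
\end{equation}
Furthermore,
\[
\tau-1=\kappa(1+e^{i\theta})+\frac\kappa K(e^{i\theta}-1),\qquad\int_{|z|}^1\kappa\,\frac{dr}r=\frac12V(\pi|z|^2).
\]
The term $\frac\kappa K(e^{i\theta}-1)$ has modulus at most $\min(1,2\kappa)$. Its contribution to the mean of \eqref{logspiral} over the centered disc of area $s$ is at most $\min(A,M)$. The functions $|\Log\frac{1+\tau}2|$ and $\log(1+\kappa)$ are at most $c\sqrt\kappa$, so their means are at most $c\sqrt M$. In view of \eqref{basic} and \eqref{defM}, this proves \eqref{attained}.

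\begin{proof}[Proof of Theorem \ref{david}]
By translation it suffices to work in $B=B(0,\frac12)$. Write $L=\log(\pi/s)$, so that $L>1$ for $s\leq|B|$. Chebyshev's inequality gives $\kappa^*(r)\leq\frac1{2p}\log\frac\pi r+c_f$, and thus
\[
M(s)\leq\frac{L^2}{4p}+c_fL .
\]
With $b=-\Re t-i|\Im t|$, formula \eqref{basic} gives
\[
\log|f_z^t|\leq\Re(b\,\ell_f)+|t|\log(1+\kappa).
\]
The maximum of $\Re(bw)$ over the disc with diameter $[0,M]$ is $\frac12(|t|-\Re t)M$. Let $v=\log^+|f_z^t|$ on $B$. If $v^*(s)>0$, apply \eqref{disc} to a set of measure $s$ on which $v\geq v^*(s)$. The result is
\[
v^*(s)\leq\frac{|t|-\Re t}{8p}L^2+c_fL^{3/2}.
\]
If $|t|-\Re t<8p$, then $\exp\sqrt{v^*(s)}\leq c_fs^{-\gamma}$ for some $\gamma<1$. This proves \eqref{parabola}.

For \eqref{jac} put $m=\log^+(1/\lambda_2)$ on $B$. Since $\log^+(1/J_f)\leq2m$, it is enough to show that $\exp\sqrt{4pm}$ is integrable. This also covers the vertex $t=-4p$. We use twice the P\'olya--Knopp inequality
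\[
\int_0^R\exp\Big(\frac1x\int_0^xG\Big)dx\leq e\int_0^Re^G,\qquad0<R\leq\infty .
\]
Let $G(u)=2p\kappa^{**}(\pi e^{-u})-u$. Then
\[
\int_0^\infty e^G\,du=\frac1\pi\int_0^\pi e^{2p\kappa^{**}}dr\leq\frac e\pi\int_\D e^{pK_f}<\infty .
\]
By \eqref{real} and \eqref{rho} we have $4p\,m^*(s)\leq L^2+2\int_0^LG+c_fL$. Since $\sqrt y\leq\frac L2+\frac y{2L}$, this gives
\[
\sqrt{4p\,m^*(s)}\leq L+\frac1L\int_0^LG+c_f .
\]
As $|ds|=\pi e^{-L}dL$, the second use of the inequality shows that $\exp\sqrt{4p\,m^*}$ is integrable.

For sharpness take $p'>p$ and $\kappa^*(r)=\frac1{2p'}\log\frac\pi r$ in \eqref{spiral}. These mappings have $p$-exponentially integrable distortion. With $L=\log(1/|z|^2)$, formula \eqref{logspiral} reads
\[
\log(f_\theta)_z=-\frac{1+e^{i\theta}}{8p'}L^2+O(L)\qquad\text{as }z\to0 .
\]
Given $t$ with $|t|-\Re t>8p$, choose $p'$ with $|t|-\Re t>8p'$, and choose $\theta$ with $-te^{i\theta}=|t|$. Then $\exp\sqrt{\log^+|(f_\theta)_z^t|}\geq|z|^{-2}$ near the origin, which is not integrable. For $\theta=0$ we have $\log(1/J_{f_0})=L^2/(2p')+O(L)$, so $2p$ cannot be increased in \eqref{jac}.
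\end{proof}

\begin{proof}[Proof of Corollary \ref{Lq}]
Take imaginary parts in \eqref{disc}. For every $\epsilon>0$,
\[
|\arg f_z|^{**}(s)\leq\Big(\frac12+\epsilon\Big)M(s)+\frac c\epsilon A(s).
\]
The right side is the mean over $(0,s)$ of the nonincreasing function $(\frac12+\epsilon)V(r)+\frac c\epsilon\log\frac\pi r$. By the Hardy--Littlewood--P\'olya principle \cite[Chapter 2]{BS}, every rearrangement invariant norm therefore satisfies
\[
\|\arg f_z\|\leq\Big(\frac12+\epsilon\Big)\|V\|+\frac c\epsilon\Big\|\log\frac\pi r\Big\| .
\]
In $L^q$ we have $\|V\|_q\leq q\|\kappa\|_q$ by Hardy's inequality, and $\|\log\frac\pi r\|_q\leq cq$. Optimizing over $\epsilon$ gives the stated estimate. The local assertion follows in the same way, with the additional constant $c_f$.

For $\theta=\pi/2$ we have $\Im\tau\geq\kappa$, so \eqref{logspiral} gives $|\arg(f_\theta)_z|\geq\frac12V(\pi|z|^2)-\frac\pi2$. Take $\kappa^*(r)=T\min(r^{-1/q},N)$, for which $f_\theta$ is a principal quasiconformal mapping. The ratio $\|V\|_q/\|\kappa\|_q$ does not depend on $T$ and tends to $q$ as $N\to\infty$. Letting first $T\to\infty$ and then $N\to\infty$ shows that $q/4$ is optimal.
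\end{proof}

Other classes are handled by inserting their distribution into \eqref{defM}. For example, let $\exp(pK_f^\alpha)\in L^1_{\loc}$ for some $\alpha>0$. Then
\[
M(s)\leq\frac{\alpha+o(1)}{2(1+\alpha)}\,p^{-1/\alpha}L^{1+1/\alpha},\qquad L=\log\frac\pi s .
\]
The proof of \eqref{parabola} shows that $\exp\big((\log^+|f_z^t|)^{\alpha/(1+\alpha)}\big)$ is locally integrable when $|t|-\Re t<4(1+1/\alpha)p^{1/\alpha}$. The spirals \eqref{spiral} again show that this parabola cannot be enlarged.

\end{document}
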